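\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}_{c}}
\newcommand{\Kb}{\overline{K}_{c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Cylinders over $\A^{1}$-fibered affine surfaces in arbitrary characteristic}
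\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which normal affine surfaces $\A^{1}$-fibered over an affine curve satisfy Zariski cancellation, over an algebraically closed field of any characteristic. The answer is given by one numerical invariant of the fibration. In characteristic zero it reduces to the theorems of Dubouloz and of Flenner, Kaliman and Zaidenberg. In every positive characteristic there are infinitely many further cancellative surfaces, including smooth ones.
\end{abstract}
\maketitle

\section*{Introduction}

A variety $S$ over an algebraically closed field $k$ is a \emph{Zariski factor} if an isomorphism $S\times\A^{n}\simeq S'\times\A^{n}$, for any $n$, forces $S\simeq S'$. It is a \emph{Zariski $1$-factor} if this holds for $n=1$. Affine curves are Zariski factors \cite{AEH72}, and so is the affine plane, by \cite{Fu79,MS80} in characteristic zero and by \cite{Ru81} in general. Affine varieties without nontrivial $\Ga$-actions are Zariski $1$-factors \cite{CML08}. For normal affine surfaces, cancellation of the line is therefore a question about $\A^{1}$-fibrations $\pi:S\to C$ over smooth affine curves. This is where Danielewski \cite{Dan89} found his counter-examples.

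In characteristic zero the question is settled. Dubouloz \cite{Dub20} showed that a smooth complex surface of this kind is a Zariski $1$-factor exactly when it is a line bundle. Flenner, Kaliman and Zaidenberg \cite{FKZ} proved that a normal one is a Zariski factor, or a $1$-factor, exactly when it is \emph{parabolic}, that is, carries a nontrivial $\Gm$-action along the fibers of $\pi$. In characteristic $p>0$, particular families of non-cancellative surfaces are known (see e.g. \cite{Cr06,GS19,Sa25}), but we are not aware of a general criterion. The difficulty comes from fibers of multiplicity divisible by $p$. The cyclic covering trick of \cite{FKZ} does not apply to them, and the factorization of $\pi$ through an \'etale locally trivial $\A^{1}$-bundle used in \cite{Dub20} need not exist (Example \ref{ex:toy}).

We describe $\pi$ instead by its integral points. Over a point $c\in C$ they form a finite union $X_{c}$ of discs in an algebraic closure of the local field $K_{c}\simeq k((t))$. We attach to it a number $h(X_{c})$. This number is $\infty$ if $X_{c}$ is not a single disc, and $0$ if $X_{c}$ is a disc meeting $K_{c}$. In the remaining case, which occurs only for $p>0$, we call $X_{c}$ \emph{wild}. Then $h(X_{c})$ is a positive integer, computed in Proposition \ref{prop:formula}. We put $h(\pi)=\sum_{c}h(X_{c})$.

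\begin{thm*}
Let $S$ be a normal affine surface over an algebraically closed field of arbitrary characteristic, and let $\pi:S\to C$ be an $\A^{1}$-fibration over a smooth affine curve.

a) If $h(\pi)\le1$, then $S$ is a Zariski factor.

b) If $h(\pi)\ge2$, then there is a normal affine surface $S'\not\simeq S$, $\A^{1}$-fibered over $C$, with $S'\times\A^{1}\simeq S\times\A^{1}$.
\end{thm*}

This classifies the Zariski $1$-factors among all normal affine surfaces (Corollary \ref{cor:all}). The equality $h(\pi)=0$ means that $S$ is parabolic. In characteristic zero $h(\pi)$ is $0$ or $\infty$, and we recover the results of \cite{Dub20,FKZ}. Their statements are false in every positive characteristic, because $h(\pi)=1$ occurs. For instance, let $q>1$ be a power of $p$ and let $n\ge2$. The smooth surface
\[
t^{n}z=y^{q}-t
\]
is a Zariski factor if and only if $n=2$ or $(n,q)=(3,2)$, whereas over $\mathbb{C}$ none of these surfaces is. The complement of a smooth conic in $\PP^{2}$ is a Zariski factor in characteristic $2$. We do not treat cancellation of $\A^{n}$, $n\ge2$, for surfaces without $\Ga$-actions.

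The description of valuations by discs and by expansions in a minimal polynomial is due to MacLane \cite{Mac36} and R\"uth \cite{Rue14}. Wild forms of discs were studied by Schmidt \cite{Sch15}. Our isomorphisms of cylinders are local versions of Danielewski's fiber product trick. The case $h(\pi)=\infty$ follows the strategy of \cite{Dub20,FKZ}, which is to enlarge the boundary while keeping the cylinder fixed.

Throughout, $k$ is algebraically closed of characteristic $p\ge0$. When $p=0$, ``power of $p$'' means $1$, and every positive integer counts as prime to $p$.

\section{Normal $\A^{1}$-fibered surfaces as families of discs}

\begin{defn}
An \emph{$\A^{1}$-fibration} is a surjective morphism $\pi:S\to C$ from a normal affine surface to a smooth affine curve such that $\OO(S)\otimes_{\OO(C)}K=K[y]$ for some $y$, where $K=k(C)$. We call $y$ a \emph{coordinate}.
\end{defn}

For a closed point $c\in C$ with local parameter $t$, let $K_{c}=k((t))$ be the completion of $K$. Let $\Kb$ be an algebraic closure, with valuation $v$ normalized by $v(t)=1$ and valuation ring $\Ob$. The words \emph{stable} and \emph{equivariant} refer to $\mathrm{Aut}(\Kb/K_{c})$. The separable closure of $K_{c}$ is dense in $\Kb$.

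The \emph{disc} of center $\alpha\in\Kb$ and \emph{level} $\rho\in\Q$ is $X=D(\alpha,\rho)=\{x\in\Kb: v(x-\alpha)\ge\rho\}$. Fix $b$ with $v(b)=\rho$. For $g\in\Kb[y]$ write $g(\alpha+bu)=\sum g_{i}u^{i}$ and put
\[
v_{X}(g)=\min_{i\ge0}v(g_{i})=\min_{x\in X}v(g(x)),\qquad o_{X}(g)=\min_{i\ge1}v(g_{i}).
\]
A nonconstant $g$ maps $X$ onto $D(g(\alpha),o_{X}(g))$. The \emph{reduction} of $g\neq0$ is the image in $k[u]$ of $g(\alpha+bu)/\beta$, where $v(\beta)=v_{X}(g)$. It is defined up to a scalar and is multiplicative. Its degree is the number of zeros of $g$ in $X$. We write $\hat g$ for the reduction of $g-g(\alpha)$.

\subsection{The configurations of an $\A^{1}$-fibration}

\begin{defn}
A \emph{configuration} at $c$ is a nonempty stable finite union $X\subset\Kb$ of discs. The \emph{discs of $X$} are the maximal discs contained in it.
\end{defn}

\begin{lem}\label{lem:runge}
Let $X$ be a configuration at $c$.

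a) There is $f\in K[y]$ such that $X=\{v(f)\ge0\}$.

b) Let $\Phi:X\to\Kb$ be equivariant and let $L/K_{c}$ be a finite Galois extension. If $\Phi$ is a uniform limit of elements of $L[y]$ on each disc of $X$, then it is a uniform limit of elements of $K_{c}[y]$ on $X$.
\end{lem}

\begin{proof}
a) We first show by induction that any nonempty finite union $X$ of discs is $\{v(f)\ge a\}$ for a monic $f\in\Kb[y]$ and some $a\in\Q$. This is clear for one disc. Otherwise we may assume that $D(0,0)$ is the smallest disc containing $X$. The nonempty intersections of $X$ with the residue classes are of the form $\{v(f_{j})\ge a_{j}\}$, with $a_{j}>0$. Taking powers, we make all the $a_{j}$ equal, and then $f=\prod f_{j}$ works.

If $X$ is stable, take the product of the conjugates of $f$, raise it to a suitable power and divide by a power of $t$. This gives $f\in K_{c}[y]$ and $a=0$. A small change of the coefficients of $f$ does not alter $\{v(f)\ge0\}$, so we can take them in $K$.

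b) Let $r\in L[y]$ have no zero in $X$, and let $\chi$ be the characteristic polynomial of $f$ acting on $L[y]/(r)$. Its roots have negative valuation, so $\chi(f)/\chi(0)=1-\epsilon$ with $v(\epsilon)$ bounded below on $X$ by a positive number. Since $r$ divides $\chi(f)$, the geometric series shows that $1/r$ is a uniform limit of elements of $L[y]$.

Enlarge $L$ so that for each disc of $X$ it contains a center $\alpha$ and an element $\beta$ of valuation slightly smaller than the level. The functions $1/(1-((y-\alpha)/\beta)^{j})$ tend uniformly on $X$ to the characteristic function of this disc. So $\Phi$ is a uniform limit on $X$ of polynomials $g_{j}\in L[y]$. If $\theta\in L$ has trace $1$, then $\mathrm{Tr}_{L/K_{c}}(\theta g_{j})$ also tends to $\Phi$, by equivariance.
\end{proof}

Given an $\A^{1}$-fibration with coordinate $y$, let
\[
X_{c}=\{x\in\Kb:\ v(g(x))\ge0\text{ for all }g\in\OO(S)\}.
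\]
This is the set of $\Ob$-points of the $C$-scheme $S$. Each of them specializes to a point of $\pi^{-1}(c)$. Every point of the fiber arises in this way, as one sees from a branch of a horizontal curve through it. In the same way, the horizontal part of the divisor of $g\in K[y]\setminus\{0\}$ meets $\pi^{-1}(c)$ exactly at the specializations of the zeros of $g$ in $X_{c}$.

\begin{prop}\label{prop:dict}
The assignment $S\mapsto(X_{c})_{c\in C}$ is a bijection between $\A^{1}$-fibrations over $C$ with coordinate $y$ and families of configurations with $X_{c}=\Ob$ for almost all $c$. Moreover,
\begin{equation}\label{eq:ring}
\OO(S\times\A^{n})=\{g\in K[y,z_{1},\dots,z_{n}]:\ v(g)\ge0\text{ on }X_{c}\times\Ob^{\,n}\text{ for all }c\}.
\end{equation}
\end{prop}

\begin{proof}
For nonconstant $g$ the set $\{v(g)\ge0\}$ is a finite union of discs. As $\OO(S)$ is finitely generated, the $X_{c}$ are configurations, almost all equal to $\Ob$. If $g\in K[y]$ is not regular on the normal surface $S$, it has a pole along a component of a fiber. Then $v(g(x))<0$ for any $x$ specializing to a general point of this component. This gives \eqref{eq:ring} for $n=0$. The general case follows, since a polynomial is integral on $\Ob^{\,n}$ only if its coefficients are.

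Conversely, let a family be given. Fix $c$ and take $f$ as in Lemma \ref{lem:runge} for $X_{c}$. The inequality $v(f)\ge0$ defines $X_{c'}$ for all $c'$ in an affine neighborhood $U$ of $c$. So the integral closure of $\OO(U)[f]$ in $K(y)$ defines an $\A^{1}$-fibration over $U$ with the prescribed configurations. These fibrations glue by \eqref{eq:ring}.
\end{proof}

Since $C$ is affine, finitely many elements $a_{c}\in K_{c}$ can be approximated simultaneously by an element of $K$ regular at the other points of $C$. So translating finitely many $X_{c}$ by elements of $K_{c}$ does not change $S$ up to $C$-isomorphism. Also, $\pi$ is the quotient of the $\Ga$-action $y\mapsto y+\tau f$, where $f\in\OO(C)\setminus\{0\}$ has valuation at each $c$ at least the levels of the discs of $X_{c}$.

\begin{lem}\label{lem:irr}
Assume that $\pi^{*}(c)=MF$ with $F$ irreducible.

a) If a disc of $X_{c}$ is stable, it is equal to $X_{c}$.

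b) Invertible functions on $F$ are constant.

c) If $g\in K[y]$ has no zero in $X_{c}$, then near $F$ its divisor is a multiple of $F$, and $v(g(x))=\ord_{F}(g)/M$ for all $x\in X_{c}$.
\end{lem}

\begin{proof}
a) Otherwise, approximate the characteristic function of the disc by an element of $K[y]$. This element is regular along $F$ and takes exactly the two values $0$ and $1$ on it, which is absurd.

b) Each disc of $X_{c}$ specializes to $F$ through a morphism $\Spec k[u]\to F$. One of these morphisms is dominant.

c) The horizontal part of the divisor of $g$ misses $F$, so $g^{M}/t^{\ord_{F}(g)}$ is invertible near $F$.
\end{proof}

\subsection{Fibers defined by a single disc}\label{sub:disc}

Assume that $X=X_{c}$ is a disc of level $\rho$. Choose a center $\alpha\in X$ of minimal degree $m$ over $K_{c}$, with minimal polynomial $\varphi$. After a small perturbation we may assume $\varphi\in K[y]$. The value group of $K_{c}(\alpha)$ is $\Gamma=\frac{1}{m}\Z$. All roots of $\varphi$ lie in $X$. So $v_{X}(\varphi)=m\rho$, and the reduction $\ell=\hat\varphi$ of $\varphi$ has degree $m$. We let $d$ be the order of $m\rho$ in $\Q/\Gamma$, and we write $o=o_{X}$. The disc is \emph{wild} if $m>1$.

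\begin{lem}\label{lem:disc}
Let $g\in K_{c}[y]$ be nonzero.

a) If $\deg g<m$, then $g$ has no zero in $X$. Its reduction is constant and $v(g(\alpha))<o(g)$.

b) If $1\le\deg g\le m$, then $\hat g$ is an additive polynomial. In particular $m$ is a power of $p$.

c) If $g=\sum g_{i}\varphi^{i}$ with $\deg g_{i}<m$, then $v_{X}(g)=\min v_{X}(g_{i}\varphi^{i})$, the reduction of $g$ lies in $k[\ell]$, and $o(g_{0})\ge o(g)$.
\end{lem}

\begin{proof}
Assertion a) is the minimality of $m$. In b), the Hasse derivatives of $g$ of positive order have degree less than $m$. By a), those of $\hat g$ are constant. So $\hat g(u+u')-\hat g(u)$ does not depend on $u$, and it equals $\hat g(u')$.

In c), the reductions $\ell^{i}$ of the nonzero terms have distinct degrees, so they cannot cancel. The same holds if $g_{0}$ is replaced by $g_{0}-g_{0}(\alpha)$, whose reduction has degree less than $m$. This gives the last inequality.
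\end{proof}

\begin{lem}\label{lem:fiber}
We have $\pi^{*}(c)=mdF$ with $F\simeq\A^{1}$, and $\ord_{F}=md\,v_{X}$. A coordinate on $F$ is induced by a polynomial $w\in K[y]$ with $v_X(w)=0$ and reduction $\ell^{d}$. The divisor $jF$ is Cartier if and only if $d\mid j$. If $d=1$, then $S$ is smooth along $F$. If $d>1$, then $F\cap\mathrm{Sing}(S)$ is the point $w=0$.
\end{lem}

\begin{proof}
The radical of $(t)$ in $\OO(S)\otimes\OO_{C,c}=\{v_{X}\ge0\}$ is the prime ideal $\{v_{X}>0\}$. So the fiber is irreducible, and $\ord_{F}$ is proportional to $v_{X}$. The value group of $v_X$ is $\Gamma+\Z m\rho=\frac{1}{md}\Z$, which gives the multiplicity.

Every element of $\Gamma$ is $v_{X}(r)$ for some $r\in K[y]$ of degree less than $m$. Choose such an $r$ so that $w=r\varphi^{d}$ has $v_{X}(w)=0$. Then $\OO(F)=k[w]$ by Lemma \ref{lem:disc} c). All roots of $\varphi$ specialize to the point $x_{0}=\{w=0\}$.

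Some $r'\varphi^{i}$ with $\deg r'<m$ and $0\le i<d$ has order $1$ along $F$. It is a local equation of $F$ outside $x_{0}$, and also at $x_{0}$ if $d=1$. So $S$ is smooth at these points. A polynomial of degree less than $m$ with $v_{X}=1/m$ is a local equation of $dF$. Conversely, if $g$ is a local equation of $jF$ at $x_{0}$, then $j/md=v(g(\alpha))\in\Gamma$, so $d\mid j$. In particular $x_{0}$ is singular if $d>1$.
\end{proof}

A stable disc of level $\rho$ is determined, up to translation by $K_{c}$, by the class of any of its points in the $k[[t]]$-module $\Kb/(K_{c}+D(0,\rho))$. For $g\in K_{c}[y]$ let $[g]$ be the class of $g(\alpha)$. Thus $\xi=[y]$ is the class of $X$, and $\xi\neq0$ if and only if $X$ is wild. If $o(g)\ge\rho$, then $[g]$ is the class of the stable disc of level $\rho$ containing $g(X)$. In this case we let $\bar g\in k[u]$ be the image of $(g(\alpha+bu)-g(\alpha))/b$. It vanishes exactly when $o(g)>\rho$.

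\begin{defn}\label{def:h}
With $g$ running through $K_{c}[y]$, we put $H^{-}(X)=\{[g]:o(g)>\rho\}$ and
\[
H(X)=\begin{cases}\{[g]:o(g)\ge\rho\}&\text{if }d=1,\\ k\xi+H^{-}(X)&\text{if }d>1,\end{cases}\qquad h(X)=\dim_{k}H(X).
\]
For a configuration $X$ which is not a disc we put $h(X)=\infty$. Finally, $h(\pi)=\sum_{c\in C}h(X_{c})$.
\end{defn}

These numbers do not depend on the coordinate. We have $h(X)=0$ exactly when $X$ is a disc meeting $K_{c}$. So $h(\pi)=0$ if and only if, for some coordinate, all the $X_{c}$ are discs containing $0$. This means that $\OO(S)$ is a graded subring of $K[y]$, that is, that $S$ is parabolic.

\begin{prop}\label{prop:formula}
Let $X$ be wild. For $\gamma\in\Gamma\setminus\Z$ the maximum
\[
\delta(\gamma)=\max\{o(g)-\gamma:\ g\in K_{c}[y],\ v(g(\alpha))=\gamma\}
\]
exists and is positive. It depends only on the denominator of $\gamma$, and $\delta(p\gamma)\ge p\,\delta(\gamma)$ when $p\gamma\notin\Z$. Furthermore $\xi\notin H^{-}(X)$, and
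\begin{align*}
\dim H^{-}(X)&=\#\{\gamma\in\Gamma\setminus\Z:\ \gamma<\rho<\gamma+\delta(\gamma)\},\\
h(X)&=\begin{cases}\#\{\gamma\in\Gamma\setminus\Z:\ \gamma<\rho\le\gamma+\delta(\gamma)\}&\text{if }d=1,\\ 1+\dim H^{-}(X)&\text{if }d>1.\end{cases}
\end{align*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:disc} c) it is enough, here and in Definition \ref{def:h}, to consider polynomials of degree less than $m$. On those without constant term, $o$ defines a norm of a finite-dimensional $K_{c}$-space. Hence $o(g)-v(g(\alpha)-g(0))$ is bounded above. If $v(g(\alpha))=\gamma\notin\Z$, then $v(g(\alpha)-g(0))\le\gamma$. Since $o(g)\in\Gamma+\Z\rho$, the maximum exists. It is positive by Lemma \ref{lem:disc} a). Replacing $g$ by $t^{i}g^{j}$ with $j>0$ does not decrease $o(g)-v(g(\alpha))$, and replacing it by $g^{p}$ multiplies this number by $p$. The stated properties of $\delta$ follow.

Choose $e_{\gamma}$ of degree less than $m$ attaining the maximum, with $e_{\gamma+1}=te_{\gamma}$. Every $g$ of degree less than $m$ is a convergent sum $a+\sum\lambda_{\gamma}e_{\gamma}$ with $a\in K_{c}$ and $\lambda_{\gamma}\in k$. We claim that $o(g)$ equals $\sigma=\min\{\gamma+\delta(\gamma):\lambda_{\gamma}\neq0\}$. Let $g_{1}$ be the sum of the terms with $\gamma+\delta(\gamma)=\sigma$, and let $\gamma_{1}$ be the least index in it. Then $v(g_{1}(\alpha))=\gamma_{1}$, so $\sigma\le o(g_{1})\le\gamma_{1}+\delta(\gamma_{1})=\sigma$. As $o(g-g_{1})>\sigma$, the claim follows. The classes $[e_{\gamma}]$ vanish for $\gamma\ge\rho$ and are linearly independent for $\gamma<\rho$. This gives the two counts.

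Finally, suppose $\xi=[g]$ with $\deg g<m$ and $o(g)>\rho$. For some $a\in K_{c}$, the polynomial $g'=y-g-a$ satisfies $v(g'(\alpha))\ge\rho=o(g')$. This contradicts Lemma \ref{lem:disc} a).
\end{proof}

\subsection{Illustration on wild fibers}

Here $p>0$.

\begin{example}\label{ex:monomial}
Let $X$ be wild with $v(\alpha)=a/m$, $p\nmid a$, and put $\delta_{0}=\rho-a/m$. If $0<j<m$ and $p^{i}$ is the $p$-part of $j$, then $o(y^{j})=ja/m+p^{i}\delta_{0}$ and $\widehat{y^{j}}=u^{p^{i}}$. In a sum $\sum_{0<j<m}a_{j}y^{j}$, terms with the same $i$ have different values of $o$. So no cancellation occurs, the $e_{\gamma}$ can be taken to be monomials in $t^{\pm1}$ and $y$, and
\[
\delta(\gamma)=\frac{m}{q}\,\delta_{0}\qquad\text{if $\gamma$ has denominator $q$}.
\]
After a translation this covers all discs with $m=p$. For these, $h(X)$ is the number of elements of $\frac{1}{p}\Z\setminus\Z$ in the interval $[v(\alpha),\rho)$.
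\end{example}

\begin{example}\label{ex:toy}
Let $q>1$ be a power of $p$ and $n\ge2$. Consider the smooth surface $S_{n,q}=\{t^{n}z=y^{q}-t\}$, fibered by $t$, whose complex analogue is the local model of \cite{Dub20}. Here $X_{0}=D(t^{1/q},n/q)$, $m=q$, $d=1$, and $X_c=\Ob$ for $c\ne0$. By Example \ref{ex:monomial}, $h(\pi)$ counts the integers $j$ with $q\nmid j$ and $j<n\le j+p^{i}(n-1)$, where $p^{i}$ is the $p$-part of $j$. All $j$ with $0<j<n$ and $q\nmid j$ are counted, and there are no others if $n=2$ or $q=2$. So $h(\pi)=1$ if $n=2$ or $(n,q)=(3,2)$, and $2\le h(\pi)<\infty$ otherwise.

We have $(1+nt^{n-1}z)\,dt=-t^{n}dz$. Near $F=\{t=y=0\}$, the saturation of $\OO\,dt$ in $\Omega^{1}$ is thus generated by $dz$, which does not restrict to zero on $F$. So $\pi$ does not factor through a smooth morphism to a smooth algebraic space quasi-finite over $\A^{1}$.
\end{example}

\begin{example}\label{ex:G}
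Let $m>1$ be a power of $p$, let $a$ be prime to $p$ and let $d\ge1$. We define $G_{m,a,d}\to\A^{1}=\Spec k[t]$ by
\[
X_{0}=D\Big(t^{a/m},\ \frac{a}{m}+\frac{1}{m^{2}d}\Big),\qquad X_{c}=\Ob\quad(c\neq0).
\]
The integers $m$ and $d$ are those of \S\ref{sub:disc}, and $\varphi=y^{m}-t^{a}$. Example \ref{ex:monomial} gives $\delta(\gamma)<1/m$ for all $\gamma$, and $h(\pi)=1$. For $p=2$, the complement of a smooth conic, fibered by the pencil spanned by the conic and a double tangent line, is $G_{2,1,1}$.

Write $t=x^{m}$ and $y=x^{a}Y$. By Lemma \ref{lem:disc} c), the coordinate ring is spanned by the $x^{j}Y^{i}(Y^{m}-1)^{l}$ with $0\le i<m$, $j\equiv ai\bmod m$, $l\ge0$ and $jd+l\ge0$. It is thus the part of degree zero of
\[
B=k[x,Y,z]/(xz-(Y^{m}-1)^{d})
\]
for the $\Z/m$-grading in which $x,Y,z$ have degrees $1,-a,-1$. Exchanging $x$ and $z$ shows that $G_{m,a,d}$ has a second $\A^{1}$-fibration, and that $G_{m,a,d}\simeq G_{m,a',d}$ if $a'\equiv\pm a\bmod m$.

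Choose integers with $ia+jm=1$, and put $r=y^{i}t^{j}$, $s=y^{m}t^{-a}-1$ and $w=s^{d}/r$. These functions are regular near the reduced fiber $F$ over $0$. We have $\ord_{F}(s)=1$, and $w$ is a coordinate on $F$. By Zariski's Main Theorem they identify a neighborhood of $F$ with an open subset of the toric surface $rw=s^{d}$. The form
\[
\frac{dt}{t}\wedge\frac{dy}{y}=\frac{dr}{r}\wedge\frac{ds}{1+s}=-\frac{dw}{w}\wedge\frac{ds}{1+s}
\]
has order $0$ along $F$. So $dt\wedge dy$ has divisor $(md+ad)F$, and the canonical class is $ad[F]$ in $\Cl(G_{m,a,d})\simeq\Z/md$.
\end{example}

\section{Cylinders over normal $\A^{1}$-fibered surfaces}

\subsection{Isomorphisms over the base curve}

We begin with a necessary condition.

\begin{prop}\label{prop:necessary}
Let $\pi:S\to C$ be an $\A^{1}$-fibration all of whose $X_{c}$ are discs. Let $S\times\A^{n}\simeq S'\times\A^{n}$ be an isomorphism under which $\OO(C)\subset\OO(S')$. Then $S'\to C$ is an $\A^{1}$-fibration. For a suitable coordinate, each $X'_{c}$ is a disc of the same level as $X_{c}$, its class lies in $H(X_{c})$, and it is wild if and only if $X_{c}$ is.
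\end{prop}

\begin{proof}
The surface $S'$ is normal and affine. Its generic fiber is $\Spec K[y']$, by cancellation for the affine line over an arbitrary field \cite{AEH72}. The isomorphism is then a polynomial automorphism $\Psi$ of $\A_{K}^{n+1}$ mapping $X_{c}\times\Ob^{\,n}$ onto $X'_{c}\times\Ob^{\,n}$ for all $c$. We rescale $y'$ so that its Jacobian is $1$.

Fix $c$. A nonconstant polynomial maps a product of discs onto a disc, so $X'_{c}$ is a disc. In the rescaled variables $u,u'$ of the two discs, $\Psi$ is an automorphism over $\Ob$, whose Jacobian is a unit. So the levels agree. The polynomial $P(y)=y'(\Psi(y,0))$ maps $X_{c}$ into $X'_{c}$. Hence $o(P)\ge\rho$ and the class of $X'_{c}$ is $[P]$. There is a similar polynomial in the other direction, so the two discs have the same $m$, and hence the same $d$.

It remains to treat the case $d>1$. The isomorphism $F\times\A^{n}\simeq F'\times\A^{n}$ respects the singular loci of the cylinders. By Lemma \ref{lem:fiber}, it carries $w'$ to a nonzero scalar multiple of $w$. Restrict this equality to $F\times\{0\}$ and compare degrees in $u$. We get $md\deg\bar P=md$. So $o(P-\lambda y)>\rho$ for some $\lambda\in k^{*}$, and $[P]\in k\xi+H^{-}(X_{c})$.
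\end{proof}

To construct isomorphisms we use \emph{shears}, that is, the automorphisms $(y+g(z),z)$ and $(y,z+g(y))$ of the plane.

\begin{lem}\label{lem:shear}
Let $S$ and $S'$ be $\A^{1}$-fibrations over $C$ whose configurations agree except at one point $c$, where they are $X$ and $X'$. Then $S\times\A^{1}\simeq S'\times\A^{1}$ over $C$ in each of the following cases.

a) A product of shears over $K_{c}$ maps $X\times\Ob$ onto $X'\times\Ob$.

b) There is a bijection $\Phi:X\to X'$ mapping each disc of $X$ isometrically onto a disc of $X'$, and $\Phi$ and $\Phi^{-1}$ are uniform limits of elements of $K_{c}[y]$.
\end{lem}

\begin{proof}
a) Let $I$ consist of $c$ and the points whose configuration is not the unit disc. Replace each nonzero coefficient of the polynomials $g$ defining the shears by an element of $K$ which is close to it at $c$, close to $0$ at the other points of $I$, and regular on $C\setminus I$. We obtain an automorphism $\Psi$ of $\A^{2}_{K}$ which preserves the unit bidiscs outside $I$. At the points of $I$, the sets involved are bounded and invariant under small translations, and $\Psi^{\pm1}$ are uniformly close on them to the given maps or to the identity. So $\Psi$ matches the sets in \eqref{eq:ring} at every point.

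b) Take $\epsilon\in K_{c}^{*}$ with $v(\epsilon)$ at least all the levels. Take $P,Q\in K_{c}[y]$ approximating $\Phi,\Phi^{-1}$ modulo $\epsilon\Ob$. Then
\[
\{(y,w):y\in X,\ w-P(y)\in\epsilon\Ob\}=\{(y,w):w\in X',\ y-Q(w)\in\epsilon\Ob\}.
\]
So $(y,z)\mapsto(w,(Q(w)-y)/\epsilon)$, with $w=P(y)+\epsilon z$, maps $X\times\Ob$ onto $X'\times\Ob$. This map is a product of two shears and an element of $\mathrm{SL}_{2}(K_{c})$, so a) applies.
\end{proof}

Suppose now that all the configurations of $S$ are discs and that exactly one of them, $X=X_{c}$, is wild. For $\eta\in H(X)\setminus\{0\}$, let $X_{\eta}$ be a disc of level $\rho$ and class $\eta$. Let $S_{\eta}$ be obtained from $S$ by replacing $X$ with $X_{\eta}$. Up to $C$-isomorphism, $S_{\eta}$ depends only on the line $k\eta$.

\begin{prop}\label{prop:plane}
If $h(X)\ge2$, there is a plane $\Pi\subset H(X)$ containing $\xi$ such that $S_{\eta}\times\A^{1}\simeq S\times\A^{1}$ for all but finitely many lines $k\eta\subset\Pi$. If $X$ contains an element purely inseparable over $K_{c}$, there is at most one exceptional line.
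\end{prop}

\begin{proof}
Suppose first that $H^{-}(X)$ contains a class $[g]\neq0$, with $o(g)>\rho$. For $\lambda\in k$, the polynomial $y+\lambda g$ maps $X$ isometrically onto a disc of class $\xi+\lambda[g]$. In rescaled variables defined over a finite Galois extension, it reads $u'=u+\epsilon(u)$, where the coefficients of $\epsilon$ have positive valuation. Its inverse is the uniform limit of the iterates $u_{j+1}=u'-\epsilon(u_{j})$. By Lemmas \ref{lem:runge} b) and \ref{lem:shear} b), the plane $\Pi=k\xi+k[g]$ works, with $k[g]$ as the only possible exception.

From now on $H^{-}(X)=0$. Since $h(X)\ge2$, this forces $d=1$.

\emph{Step 1. The number $\gamma_{0}=\rho-1/m$ has denominator $m$, and $\delta(\gamma_{0})=1/m$.}
As $H(X)\neq k\xi$, there is $g$ of degree less than $m$ with $o(g)=\rho$ and $\bar g$ not linear. Being additive, $\bar g$ has a term $u^{p^{i}}$ with $i\ge1$. The coefficient of $u^{p^{i}}$ in $g(\alpha+bu)$ lies in $b^{p^{i}}K_{c}(\alpha)$, so $(p^{i}-1)\rho\in\Gamma$. Since also $m\rho\in\Gamma$, we get $\rho\in\Gamma$. Hence all the $\delta(\gamma)$ lie in $\Gamma$.

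By Proposition \ref{prop:formula}, every $\gamma<\rho$ in $\Gamma\setminus\Z$ satisfies $\gamma+\delta(\gamma)\le\rho$, with equality for at least two values of $\gamma$. If $\gamma_{0}\notin\Z$, this gives $\delta(\gamma_{0})=1/m$. Then $\gamma_{0}\notin p\Gamma$, because $\delta(p\gamma)\ge p/m$.

Suppose that $\gamma_{0}\in\Z$. Multiplying $y$ by a power of $t$, we may assume $\rho=1/m$. If equality holds for some $\gamma$ of denominator $q$, then $\gamma\le-1/q$ and $\delta(\gamma)=\delta(-1/q)$. So $\gamma=-1/q$ and $\delta(-1/q)=1/q+1/m$. Having this for two denominators $q'<q$ contradicts $\delta(-1/q')\ge(q/q')\,\delta(-1/q)$.

\emph{Step 2. Choice of $\Pi$.}
Let $P=e_{-1/m}$ be as in the proof of Proposition \ref{prop:formula}. By Step 1, $Z=P(X)$ is a disc of level $0$. Consider the subspace
\[
N=\{[R\circ P]:\ R\in K_{c}[z],\ o_{Z}(R)\ge\rho\}\subset H(X).
\]
We claim that $N\not\subset k\xi$. For $\gamma\in\Gamma\setminus\Z$ of denominator $q$, choose $R_{\gamma}=t^{i}z^{j}$ with $j>0$ and $i-j/m=\gamma$. Then $o_{Z}(R_{\gamma})=\gamma+1/q$. So $[R_{\gamma_{0}}\circ P]$ is a nonzero element of $N$. If it lies in $k\xi$, then after a translation $v(\alpha)=\gamma_{0}$. Example \ref{ex:monomial} then gives $\delta(\gamma)=1/q$ for all $\gamma$. A solution $\gamma\neq\gamma_{0}$ of $\gamma+\delta(\gamma)=\rho$ now yields $[R_{\gamma}\circ P]\in N\setminus k\xi$. This proves the claim. We fix $\zeta\in N\setminus k\xi$ and put $\Pi=k\xi+k\zeta$.

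\emph{Step 3. If $\eta\in\Pi\setminus\{0\}$ and some $Q\in K_{c}[y]$ maps $X_{\eta}$ into $X$, then $S_{\eta}\times\A^{1}\simeq S\times\A^{1}$.}
After rescaling $\eta$ we have $\eta-\xi\in N$. This is clear unless $\eta\in k\zeta$. In that case a polynomial maps $Z$ into $X_{\eta}$, and composing it with $Q$ shows that $\xi\in N$, so again $\eta-\xi\in N$. We may thus take $X_{\eta}=X+R(P(\alpha))$ with $o_{Z}(R)\ge\rho$. The shears $(y,z+P(y))$, $(y+R(z),z)$ and $(y,z-P(Q(y)))$ induce bijections
\[
X\times\Ob\longrightarrow X\times Z\longrightarrow X_{\eta}\times Z\longrightarrow X_{\eta}\times\Ob,
\]
and Lemma \ref{lem:shear} a) applies.

\emph{Step 4. Existence of $Q$.}
Let $\eta=[g]$ with $o(g)\ge\rho$, and let $X_{\eta}=D(g(\alpha),\rho)$. We claim that $Q$ exists under the condition
\begin{equation}\label{eq:star}
\ell\nmid\mu\circ\bar g\quad\text{for every nonzero additive }\mu\in k[u]\text{ of degree less than }m.
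\end{equation}
This condition implies $\bar g\neq0$. So the reduction of $f\circ g$ on $X$ is the reduction of $f$ on $X_{\eta}$ composed with $\bar g$.

Let $\varphi'$ be the minimal polynomial of a point of least degree in $X_{\eta}$. By Lemma \ref{lem:disc} b), its reduction is an additive polynomial $\mu$ of degree $\deg\varphi'$ plus a constant. By Lemma \ref{lem:disc} c) applied to $\varphi'\circ g$, we have $\mu\circ\bar g\in k[\ell]$. This polynomial vanishes at $0$, so $\ell$ divides it. Hence $\deg\varphi'\ge m$.

It follows that $g(\alpha)$ generates $K_{c}(\alpha)$ and has minimal degree in $X_{\eta}$. Write $\alpha=Q(g(\alpha))$ with $\deg Q<m$. If $o_{X_{\eta}}(Q)<\rho$, then the reduction of $Q\circ g-y$ is $\hat Q\circ\bar g$, with $\hat Q$ additive. It is divisible by $\ell$, since $\varphi$ divides $Q\circ g-y$. This contradicts \eqref{eq:star}. So $Q(X_{\eta})\subset X$, as claimed.

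Write $\zeta=[g_{1}]$ with $o(g_{1})\ge\rho$, and take $g=\lambda y+\lambda_{1}g_{1}$. Condition \eqref{eq:star} says that the linear map $\mu\mapsto\mu\circ\bar g\bmod\ell$ is injective. It is open in $(\lambda,\lambda_{1})$, invariant under scaling, and true for $g=y$. So it fails on finitely many lines only.

Suppose that $X$ contains a purely inseparable element $\beta$. Then $(y-\beta)^{p^{j}}\in K_{c}[y]$ for some $j$. Its reduction lies in $k[\ell]$ and is injective on $k$. So the additive polynomial $\ell$ is injective, and $\ell=u^{m}$. Then \eqref{eq:star} holds whenever the coefficient of $u$ in $\bar g$ is nonzero, that is, outside one line.
\end{proof}

\subsection{Isomorphisms which do not preserve the fibration}

If a $\Ga$-action on $S\times\A^{n}$ does not leave $\pi$ invariant, then an orbit dominates $C$, so $C\simeq\A^{1}$. When $C=\A^{1}$, the group $\Cl(S)$ is generated by the components of the fibers, with the fibers as relations. It is finite exactly when all the fibers are irreducible. If all the $X_{c}$ are discs, then $\Pic(S)\simeq\bigoplus_{c}\Z/m_{c}$ by Lemma \ref{lem:fiber}, and its order is a power of $p$.

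We call an $\A^{1}$-fibration over $\A^{1}$ \emph{special} if, for suitable coordinates $t$ and $y$, it is either as in Example \ref{ex:G} or given by $X_{0}=D(0,\rho)$ and $X_{c}=\Ob$ for $c\neq0$. In the second case $S$ is an affine toric surface with a fixed point. Special fibrations have $h(\pi)\le1$.

\begin{prop}\label{prop:special}
Let $t:S\to\A^{1}$ be an $\A^{1}$-fibration with irreducible fibers, such that the order of $\Pic(S)$ is a power of $p$. If $t$ is not invariant under some $\Ga$-action on $S\times\A^{n}$, $n\ge0$, then the fibration is special.
\end{prop}

\begin{proof}
Let $W$ be the smooth locus of $S\times\A^{n}$, and let $M_{c}F_{c}$ be the fiber over $c$. Fix an orbit map $\Spec k[x]\to W$ on which $t$ restricts to a nonconstant polynomial $\tau$. Write $\tau=\tau_{0}^{q}$, where $q$ is a power of $p$ and $\tau_{0}'\neq0$.

\emph{Step 1. If $p>0$ divides $M_{0}$, then $dt/t$ does not vanish along any $F_{c}$.}
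If a form $df/f$ is regular on $W$, then the divisor of $f$ is $pD$ for some divisor $D$. Since $\OO(W)^{*}=k^{*}$, the class of $D$ in the finite group $\Cl(W)$ determines the form. So there are finitely many such forms, and $dt/t$ is one of them. Automorphisms permute the finitely many prime divisors along which one of these nonzero forms vanishes, so $\Ga$ preserves each of them. If $F_{c}\times\A^{n}$ were among them, $t-c$ would be semi-invariant, hence invariant.

\emph{Step 2. There is at most one multiple fiber.}
The form $dt$ vanishes along every multiple fiber. So if there are two of them, over $c_{1}$ and $c_{2}$, their multiplicities are prime to $p$ by Step 1. The roots of $\tau-c_{i}$ have multiplicities divisible by $M_{c_{i}}$, hence so do those of $\tau_{0}-c_{i}^{1/q}$. Then $\tau_{0}'$ has at least $\deg\tau_{0}$ zeros, which is absurd.

We may thus assume that the fibers over $c\neq0$ are reduced, and we write $MF$ for the fiber over $0$. An $\A^{1}$-fibration with integral fibers is locally trivial \cite[Lemma 1.3]{KM78}, so we can choose $y$ with $S\setminus F=\Spec k[t^{\pm1},y]$. If $X_{0}$ meets $k((t))$, it is a disc by Lemma \ref{lem:irr} a). After translating $y$ by a Laurent polynomial we are in the toric case. Assume now that $X_{0}$ does not meet $k((t))$.

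\emph{Step 3. Local form along $F$.}
By Lemma \ref{lem:irr} c), $\ord_{F}(y-f)$ is bounded above for $f\in k[t^{\pm1}]$. We may assume that it is maximal for $f=0$. Write $\ord_{F}(y)/M=a/m$ in lowest terms. The function $y^{m}t^{-a}$ is invertible near $F$, hence constant on $F$. After rescaling $y$, the function $s=y^{m}t^{-a}-1$ vanishes on $F$. By maximality, $m>1$.

Let $ia+jm=1$ and $r=y^{i}t^{j}$. Near $F$ the divisor of $r$ is $(M/m)F$. So $\Pic(S)$ has an element of order $m$. Thus $p>0$ and $m$ is a power of $p$. We have
\[
t=r^{m}(1+s)^{-i},\qquad\frac{dt}{t}=-i\,\frac{ds}{1+s},\qquad p\nmid i.
\]
By Step 1, $\ord_{F}(s)=1$. If $t^{a/m}\in X_{0}$, the disc of $X_{0}$ containing it is stable, so $X_{0}=D(t^{a/m},\rho)$. Then $m\rho=v_{X_{0}}(y^{m}-t^{a})=a+1/M$, and $S=G_{m,a,M/m}$.

\emph{Step 4. The case $t^{a/m}\notin X_{0}$ is impossible.}
In this case $s$ is a local equation of $F$ at all its points. The function $r/s^{M/m}$ is invertible near $F$, hence constant modulo $s$. Its $m$-th power is constant modulo $s^{2}$. Therefore
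\[
t=\lambda s^{M}(1+\kappa s+s^{2}g)
\]
with $\lambda\in k^{*}$, $\kappa=-i\in k^{*}$, and $g$ regular near $F$.

The polynomial $\tau_{0}$ has a root of multiplicity prime to $p$, say $x=0$. Pull $s$ and $g$ back to $k[[x]]$. We look for $\sigma=s(1+s\theta)$, with $\theta\in k[[x]]$, such that $\tau=\lambda\sigma^{M}(1+\kappa\sigma)$. This amounts to
\[
\kappa\theta+\frac{(1+s\theta)^{M}-1}{s^{2}}\,(1+\kappa s+\kappa s^{2}\theta)=g.
\]
Since $p\mid M$, the fraction is a polynomial in $\theta^{p}$ over $k[[x]]$. Modulo $x$ the left side has derivative $\kappa\ne0$, so Hensel's lemma gives a solution.

Now $\sigma$ is a simple root of $\lambda T^{M}(1+\kappa T)-\tau$, so it is separable over $k((x^{q}))$. It is also purely inseparable over this field, hence lies in it. So $pq$ divides $\ord_{x}\tau=M\ord_{x}\sigma$, contrary to the choice of the root.
\end{proof}

To deal with special fibrations, we must find an $\A^{1}$-fibration on any stably isomorphic surface. The structure theory of open surfaces has exceptions in small characteristics \cite{PP24}. We avoid them by lifting to characteristic zero.

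\begin{lem}\label{lem:lift}
Let $S$ carry a special fibration and let $S\times\A^{n}\simeq S'\times\A^{n}$. Then $S'$ has an $\A^{1}$-fibration over $\A^{1}$. If $S$ is singular, then $S$ and $S'$ each have one singular point, and their completed local rings are isomorphic.
\end{lem}

\begin{proof}
If $S$ is singular, the singular loci of the cylinders are $\{x_{0}\}\times\A^{n}=\{x_{0}'\}\times\A^{n}$. The coordinates $z_{1},\dots,z_{n}$ of the first cylinder restrict to coordinates on this locus. So the completed local ring at $(x_{0},0)$ is $\widehat{\OO}_{S',x_{0}'}[[z_{1},\dots,z_{n}]]$. Dividing by the $z_{i}$ gives the second assertion.

Let $V$ be a smooth projective completion of the minimal resolution of $S'$, with SNC boundary $D$. Let $E$ be the exceptional divisor and $\Delta=D+E$. Since $S$ has toric singularities, $E$ is a chain of rational curves or is empty. As $\Cl(S')$ is finite and $\OO(S')^{*}=k^{*}$, the components of $\Delta$ form a basis of $\Pic(V)\otimes\Q$.

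There is a smooth morphism $\Gm\times\A^{n+1}\to V\setminus\Delta$. It extends to $V$ in codimension one on $(\PP^{1})^{n+2}$, so logarithmic tensors pull back injectively to logarithmic tensors. The logarithmic cotangent bundle of $(\PP^{1})^{n+2}$ is the sum of $\OO$ and of the pull-backs of $\OO(-1)$ from the last $n+1$ factors. Hence
\[
H^{0}(V,\Omega^{1}_{V}(\log\Delta)\otimes\omega_{V}(\Delta))=0,\qquad H^{0}(V,\omega_{V}(\Delta)^{\otimes j})=0\quad(j\ge1).
\]
As $V$ is unirational, it is rational by Castelnuovo's criterion. The vanishing for $j=1$ then gives $H^{1}(\OO_{\Delta})=0$. So the connected divisor $D$ is a tree of rational curves.

By Serre duality, $H^{2}(V,T_{V}(-\log\Delta))=0=H^{2}(V,\OO_{V})$. If $p>0$, these two vanishings imply that $(V,\Delta)$ lifts to a smooth projective SNC pair over the Witt vectors of $k$ (see e.g. \cite{KN22}). By semicontinuity and the Lefschetz principle, we obtain for every $p\geq0$ a complex rational SNC pair $(V_{1},D_{1}+E_{1})$ with the same weighted graph and Picard rank, and with logarithmic Kodaira dimension $-\infty$.

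Contract $E_{1}$ and remove $D_{1}$ to get a surface $S_{1}$. Since $S'$ is affine, $D$ supports an effective divisor of positive degree on each of its components, and so does $D_{1}$. A curve disjoint from $D_{1}$ has its class in the span of the components of $E_{1}$. By negative definiteness it is one of them. So $S_{1}$ is affine by Nakai's criterion. It is $\Q$-acyclic, because $D_{1}$ is a rational tree and the components of $D_{1}+E_{1}$ form a basis of $H^{2}(V_{1},\Q)$.

A complex $\Q$-acyclic affine surface with at most quotient singularities, whose smooth locus has logarithmic Kodaira dimension $-\infty$, is affine-ruled or is isomorphic to $\mathbb{C}^{2}/G$ for a small non-cyclic group $G$. For this see \cite{MS80} in the smooth case, and \cite{MS91} or \cite[Proposition 3.1]{Pa12} in the singular case. Since $E_{1}$ is a chain, $S_{1}$ is affine-ruled. Its class group is finite, so the base of the ruling is not complete.

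Hence $D_{1}$ can be transformed, by blow-ups and contractions preserving the SNC property, into a boundary with a $0$-curve meeting the other components in exactly one point. The same operations on the weighted graph can be performed on $(V,D)$. The resulting $0$-curve is a fiber of a $\PP^{1}$-fibration of this rational surface. This fibration restricts to an $\A^{1}$-fibration $S'\to\A^{1}$, which is surjective because $\OO(S')^{*}=k^{*}$.
\end{proof}

\begin{prop}\label{prop:specialfactor}
A surface $S$ with a special fibration is a Zariski factor.
\end{prop}

\begin{proof}
Let $S\times\A^{n}\simeq S'\times\A^{n}$. The surface $S$ has two distinct $\A^{1}$-fibrations. So only constants are invariant under all $\Ga$-actions on the cylinder. The surfaces $S$ and $S'$ have the same class group and Picard group. By Lemma \ref{lem:lift} and Proposition \ref{prop:special}, $S'$ has a special fibration.

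If $\Pic(S)=0$, both surfaces are toric with a fixed point. Such a surface is determined by the weighted chain of its minimal resolution. So $S\simeq S'$ by Lemma \ref{lem:lift}.

Otherwise $S=G_{m,a,d}$ and $S'=G_{m,a',d}$, with the same $m$ and $d$. Put $M=md$. Adjoin to the function field of the cylinder the $m$-th roots of all functions whose divisor is $m$ times a Cartier divisor. This intrinsic extension is generated by $x=t^{1/m}$. By Example \ref{ex:G}, the normalization of the cylinder in it is $T\times\A^{n}$, where
\[
T=\Spec B=\{xz=e^{M}\},\qquad e=Y-1.
\]
Its class group is cyclic of order $M$, generated by $\tilde F=\{x=e=0\}$. For $0<i<M$ the ideal of $i\tilde F$ is $J=(x,e^{i})$, and
\[
JJ^{-1}=(x,z,e^{i},e^{M-i}).
\]
This product depends only on the class of $J$. It is the ideal of the reduced singular locus exactly when $i\equiv\pm1\bmod M$. So the pair $\pm[\tilde F]$ is intrinsic.

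The morphism $T\to S$ has degree $m$ and ramification index $m$ along $\tilde F$, so it pushes $\tilde F$ forward to $F$. Hence $[F']=\pm[F]$ in the class group $\Z/M$ of the cylinder. Comparing canonical classes gives $ad[F]=a'd[F']$. So $a'\equiv\pm a\bmod m$, and $S\simeq S'$.
\end{proof}

Define the \emph{width} of a configuration as the largest level of its discs minus the level of the smallest disc containing it. It does not depend on the coordinate. The first half of the next proof is the classical argument of Gizatullin and Bertin \cite{Gi71,Be83}.

\begin{lem}\label{lem:width}
The widths of the configurations of all the $\A^{1}$-fibrations of a given surface $S$ are bounded.
\end{lem}

\begin{proof}
This is clear if the fibration is unique up to isomorphism of the base. Otherwise all of them have base $\A^{1}$. Let $t$ be any one, and let $t'$ be one with different general fibers.

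Extend $t$ to a $\PP^{1}$-fibration of a smooth completion $V$ of the minimal resolution of $S$, and contract the vertical $(-1)$-curves of the boundary. The boundary is then a tree $D=F_{\infty}+\Sigma+D_{0}$. Here $F_{\infty}$ is a smooth fiber, $\Sigma$ is a section, and the components of $D_{0}$ are vertical with self-intersection at most $-2$. The closure of a general fiber of $t'$ meets $D$ in one point, which lies on $F_{\infty}$. After elementary transformations at $\Sigma\cap F_{\infty}$, we may assume that this point is not on $\Sigma$ and that $\Sigma^{2}\le-2$.

We claim that $D$ is a chain. Resolve $t'$ minimally. Its fiber $\Theta$ over $\infty$ lies in the boundary and contains a curve of self-intersection at least $-1$. If $t'$ had no base point, $F_{\infty}$ would be horizontal and there would be no such curve. So there is a base point. The unique horizontal boundary curve $\Sigma'$ is then a section, it is the only exceptional $(-1)$-curve, and it is disjoint from $\Sigma+D_{0}$. It follows that $F_{\infty}$ becomes the only $(-1)$-curve of $\Theta$. Moreover $\Sigma+D_{0}$ is a connected component of the union of the other curves of $\Theta$.

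A fiber with a single $(-1)$-curve is obtained from the chain with self-intersections $-2,-1,-2$ by repeatedly blowing up a point of the $(-1)$-curve. It has exactly two curves of multiplicity one, the ends of the initial chain. By induction, each branch at the $(-1)$-curve either contains both of them or forms with that curve a chain ending in it. The curve met by $\Sigma'$ has multiplicity one and is not in $\Sigma+D_{0}$. This proves the claim.

The absolute value of the determinant of the intersection matrix of $D$ depends only on $S$. It equals that of $D_{0}$. As $D_0$ is a chain of curves of self-intersection at most $-2$, this value exceeds its number of components. The Picard rank of $V$ is at most the rank of $\Cl(S)$ plus the number of boundary and exceptional curves. So it is at most $N+2$, for some $N$ depending only on $S$.

Contract each fiber of $t$ on $V$ onto its component meeting $\Sigma$. This undoes at most $N$ blow-ups. Over $\A^{1}$ the complement of $\Sigma$ becomes $\A^{2}$, and we take $y$ to be its fiber coordinate. Then $X_{c}\subset D(0,0)$ for all $c$.

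Consider two $\Ob$-points congruent modulo $(t-c)^{j}$, $j\ge2$. Their lifts to the blow-up of a point of the fiber are congruent modulo $(t-c)^{j-1}$, because $t-c$ lies in the ideal of that point. So two points of $D(0,0)$ congruent modulo $(t-c)^{N+1}$ have the same specialization on $V$. Thus every disc of $X_{c}$ has level at most $N+1$, and the width is at most $N+1$.
\end{proof}

\subsection{The cancellation theorem}

\begin{thm}\label{thm:main}
Let $\pi:S\to C$ be an $\A^{1}$-fibration on a normal affine surface.

a) If $h(\pi)\le1$, then $S$ is a Zariski factor.

b) If $h(\pi)\ge2$, there is an $\A^{1}$-fibration $S'\to C$ with $S'\not\simeq S$ and $S'\times\A^{1}\simeq S\times\A^{1}$.
\end{thm}

\begin{proof}
a) Let $S\times\A^{n}\simeq S'\times\A^{n}$. If $\OO(C)\not\subset\OO(S')$, then some translation action on $S'\times\A^{n}$ does not leave $\pi$ invariant. So $C\simeq\A^{1}$, the fibration is special by Proposition \ref{prop:special}, and Proposition \ref{prop:specialfactor} applies.

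Otherwise we use Proposition \ref{prop:necessary}. At most one $X_{c}$ is wild. If there is one, then $H(X_{c})=k\xi$, so $X'_{c}$ has class $\lambda\xi$ with $\lambda\in k^{*}$, and we divide $y'$ by $\lambda$. Now $X_{c}$ and $X'_{c}$ have the same level and class for every $c$. Hence $S'\simeq S$.

b) \emph{Case 1: some $X_{c}$ is not a disc.}
Choose an equivariant injection $Y\mapsto\theta_{Y}$ from the set of discs of $X_{c}$ to the separable closure of $K_{c}$. For large $j$, the discs $Y+t^{-j}\theta_{Y}$ are disjoint and form a configuration. Substituting it for $X_{c}$ gives a surface $S_{j}$. By Lemmas \ref{lem:runge} b) and \ref{lem:shear} b), $S_{j}\times\A^{1}\simeq S\times\A^{1}$. The widths tend to infinity with $j$. So $S_{j}\not\simeq S$ for large $j$, by Lemma \ref{lem:width}.

In the remaining cases all the $X_{c}$ are discs and $p>0$. Since $\pi$ is not special, it is invariant under every $\Ga$-action on $S$, by Proposition \ref{prop:special}. So it is the only $\A^{1}$-fibration of $S$. Any isomorphism between $S$ and another $\A^{1}$-fibered surface over $C$ therefore covers an automorphism of $C$. This automorphism matches the points whose discs are wild.

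\emph{Case 2: there are two wild discs $X_{c_{1}}$ and $X_{c_{2}}$, of classes $\xi_{1}$ and $\xi_{2}$.}
For $\lambda\in k^{*}$, let $S^{\lambda}$ be obtained by replacing $X_{c_{1}}$ with $\lambda X_{c_{1}}$. It has the same cylinder as $S$, by Lemma \ref{lem:shear} b). Suppose that all the $S^{\lambda}$ are isomorphic to $S$. Only finitely many automorphisms of the affine curve $C$ preserve a given finite set with at least two elements. So the $S^{\lambda}$ fall into finitely many $C$-isomorphism classes.

A $C$-isomorphism $S^{\lambda}\to S^{\mu}$ is of the form $y\mapsto fy+f'$. Here $f\in\OO(C)^{*}$, because the levels agree. We have $(\lambda f-\mu)\xi_{1}=0$ and $(f-1)\xi_{2}=0$. As the $\xi_{i}$ are nonzero, $\mu/\lambda=f(c_{1})/f(c_{2})$. Since $\OO(C)^{*}/k^{*}$ is finitely generated, $k^{*}$ has a finitely generated subgroup of finite index. This is absurd.

\emph{Case 3: exactly one disc $X=X_{c}$ is wild.}
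Take $\Pi$ as in Proposition \ref{prop:plane}. Suppose that $S_{\eta}\simeq S$ for every non-exceptional line $k\eta\subset\Pi$.

If $C\not\simeq\A^{1}$, the stabilizer of $c$ in $\mathrm{Aut}(C)$ is finite. As in Case 2, these infinitely many lines then lie in finitely many orbits of $\OO(C)^{*}/k^{*}$. But $\Pi$ is killed by some $t^{j}$. The finitely generated group $\OO(C)^{*}/k^{*}$ has finite image in the torsion group $(k[[t]]/t^{j})^{*}/k^{*}$. So these orbits are finite, a contradiction.

Let $C=\A^{1}$ and $c=0$. Each non-exceptional line is then the image of $k\xi$ under a substitution $t\mapsto\mu t$, $\mu\in k^{*}$. Embed $\Kb$ in the algebraically closed field $k((t^{\Q}))$ of series with well-ordered support. Deleting the terms whose exponents are integers or are at least $\rho$ identifies classes with series. Write $\xi=\sum a_{\gamma}t^{\gamma}$.

A character $\chi:\Q\to k^{*}$ acts by $t^{\gamma}\mapsto\chi(\gamma)t^{\gamma}$ and preserves $\Kb$. The characters trivial on $\Z$ fix $\xi$, because $X$ is stable. So the exponents of $\xi$ lie in $\Z[1/p]$, and $t\mapsto\mu t$ sends $\xi$ to $\sum a_{\gamma}\mu^{\gamma}t^{\gamma}$.

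These series span infinitely many lines of $\Pi$, so $\xi$ has at least two terms. If it had three, a linear relation between the corresponding coefficients on the plane $\Pi$ would give a fixed nontrivial relation between $\mu^{\gamma_{1}},\mu^{\gamma_{2}},\mu^{\gamma_{3}}$ for infinitely many $\mu$. This is impossible. Thus $\xi=a_{1}t^{\gamma_{1}}+a_{2}t^{\gamma_{2}}$ and $\Pi=kt^{\gamma_{1}}+kt^{\gamma_{2}}$.

In particular $X$ contains a purely inseparable element. So one of the lines $kt^{\gamma_{i}}$ is not exceptional. It is not an image of $k\xi$, since the substitutions preserve the number of terms. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:all}
A normal affine surface over $k$ is a Zariski $1$-factor if and only if it has no nontrivial $\Ga$-action or has an $\A^{1}$-fibration $\pi$ over an affine curve with $h(\pi)\le1$.
\end{cor}

\begin{proof}
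If $S$ has no nontrivial $\Ga$-action, then $\OO(S)$ is the ring of common invariants of the $\Ga$-actions on $S\times\A^{1}$ \cite[Theorem 3.1]{CML08}. An isomorphism $S\times\A^{1}\simeq S'\times\A^{1}$ then gives $\OO(S)\subset\OO(S')$. This extension is algebraic, hence trivial. If $S$ has a nontrivial $\Ga$-action, its quotient morphism is an $\A^{1}$-fibration, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
(A cylinder over exactly two surfaces). Let $p=2$. By Example \ref{ex:toy}, the surfaces $t^{n}z=y^{2}-t$ are Zariski factors for $n=2,3$. For $n=4$, the surface $S=S_{4,2}$ has $H(X_{0})=kt^{1/2}+kt^{3/2}$.

By Propositions \ref{prop:special} and \ref{prop:necessary}, every surface stably isomorphic to $S$ is $S_{\eta}$ for some nonzero $\eta=\lambda t^{1/2}+\mu t^{3/2}$. The case $\lambda=0$ does not occur, since it gives $h=1$, hence a Zariski factor, and $S$ is not one. After rescaling $t$ and $y$, only
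\[
t^{4}z=y^{2}-t\qquad\text{and}\qquad t^{4}z=y^{2}-t-t^{3}
\]
remain. By Theorem \ref{thm:main} b), these two surfaces are not isomorphic and have isomorphic $\A^{1}$-cylinders. No third surface is stably isomorphic to them.
\end{example}

\end{document}
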